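# A short proof of the collapse criterion for the periodic generalized Constantin–Lax–Majda equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silantyev, Lushnikov, Siegel and Ambrose found exact periodic solutions of the dissipative generalized Constantin–Lax–Majda equation with $a=1/2$. For $\sigma=0$ they proved a necessary and sufficient condition for collapse. We give a short, self-contained proof of their theorem, including the construction of the solutions. The same computation gives a complete classification for $\sigma=1$. We also shorten their small-data argument for $a=0$ and improve its constant from $\nu/4$ to $2\nu$.

## 1. The theorem and earlier work

Consider
$$
\omega_t+a u\omega_x=u_x\omega-\nu\Lambda^\sigma\omega,\qquad u_x=H\omega,\qquad x\in\mathbb R/2\pi\mathbb Z. \tag{1}
$$
Here $\nu>0$, the velocity $u$ has mean zero, and $H$ and $\Lambda^\sigma$ have symbols $-i\operatorname{sgn}k$ and $|k|^\sigma$, with $\Lambda^0$ the identity. The Wiener norm is $\|\omega\|_{B_0}=\sum_k|\hat\omega(k)|$.

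The collapse theorem of [1] concerns solutions of the form
$$
\omega=2\operatorname{Re}\left[\frac{iw}{(X-iv)^2}-\frac{2vw}{(1-v^2)(X-iv)}\right],\qquad X=\tan\frac x2, \tag{2}
$$
with $v(t)>0$ and $w(t)\in\mathbb R$. In [1] these parameters are called $v_c$ and $\omega_{-2,i}$. The additive constants in the ansatz there are purely imaginary, so they drop out of (2). If $v(t)$ passes through $1$, formula (2) is read by continuity.

Blowup is of *type A* if $v\to0$ in finite time, and of *type B* if $v\to\infty$ in finite time. Put
$$
f_0(v)=(v^2-1)^2+\frac{(v^2+1)^2(v^2-1)}{v}\arctan v,
$$
and define $f_\infty$ by the same formula with $\arctan v-\pi/2$ in place of $\arctan v$.

**Theorem 1** ([1, Theorem 3.7]). *Let $a=1/2$ and $\sigma=0$. For $v_0>0$, $v_0\ne1$, and $w_0\in\mathbb R$, equation (1) has a solution (2) with $(v,w)(0)=(v_0,w_0)$. For this solution:*

- *type A blowup occurs if and only if $(1-v_0)\big(w_0+\frac\nu2f_0(v_0)\big)>0$;*
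- *type B blowup occurs if and only if $(1-v_0)\big(w_0+\frac\nu2f_\infty(v_0)\big)<0$.*

*In both cases $\|\omega\|_{L^2}$ and $\|\omega\|_{B_0}$ tend to infinity at the blowup time. In all other cases the solution exists for all $t\ge0$.*

**Earlier work.** The corresponding inviscid solution on the line is due to Chen [3] and to Lushnikov, Silantyev and Siegel [4]. It was extended to $\sigma=1$ in [2]. For $\nu=0$, Hou, Qin and Song [5] recently proved a sufficient condition for periodic blowup for every $0<a<1$, which covers $\omega_0=-\sin x$.

The only proof of Theorem 1 that I know is the original one. It cancels logarithms by partial fractions and matches poles within a larger complex family. It then integrates two coupled rational ODEs for $(v,w)$. The resulting implicit solution is analysed through four sectors of initial data, a continuation argument at $v=1$, and six lemmas.

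**What is new.** We write (2) as
$$
\omega=-\frac{A\sin x}{(1-\varepsilon\cos x)^2},\qquad -1<\varepsilon<1. \tag{3}
$$
Logarithmic differentiation then reduces the PDE to
$$
A'=-\nu A,\qquad 4\sqrt{1-\varepsilon^2}\,\varepsilon'=A.
$$
No pole matching is needed, and $v=1$ becomes the regular point $\varepsilon=0$. Necessity and sufficiency for both blowup types follow together, by asking whether one monotone function leaves the interval $(0,2\pi)$. The sectors and the six lemmas are not needed.

The family (2), and a formula equivalent to (8) below, are due to [1], but no result of [1] is used here. Section 2 is the whole proof of Theorem 1. Sections 3–5 contain consequences and the two additional results.

## 2. Proof of Theorem 1

Throughout, $\delta=\sqrt{1-\varepsilon^2}$ and $D=1-\varepsilon\cos x$.

**Step 1: coordinates.** Set
$$
\varepsilon=\frac{1-v^2}{1+v^2},\qquad A=\kappa(v)\,w,\qquad \kappa(v)=\frac{8v}{(1-v^2)(1+v^2)^2}.
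$$
Since $\sin x=\frac{2X}{1+X^2}$ and $D=\frac{2(X^2+v^2)}{(1+v^2)(1+X^2)}$, taking the real part in (2) gives
$$
\omega=-\frac{4vw\,X(1+X^2)}{(1-v^2)(X^2+v^2)^2}=-\frac{A\sin x}{D^2}.
$$
This is (3). Types A and B correspond to $\varepsilon\to1$ and $\varepsilon\to-1$.

**Step 2: the equation.** Write $\varepsilon=2r/(1+r^2)$ with $|r|<1$, so that $\delta=(1-r^2)/(1+r^2)$. Then $\delta/D=1+2\sum_{k\ge1}r^k\cos kx$ is the Poisson kernel. Its conjugate and its derivative give
$$
\frac{\sin x}{D}=(1+r^2)\sum_{k\ge1}r^{k-1}\sin kx,\qquad
\frac{\delta\sin x}{D^2}=(1+r^2)\sum_{k\ge1}k\,r^{k-1}\sin kx. \tag{4}
$$
As $H\sin kx=-\cos kx$, the velocity of (3) is
$$
u=\frac{A\sin x}{\delta D}.
$$

Suppose $A\neq0$. Away from the zeros of $\sin x$,
$$
\frac{u_x}{u}=\cot x-\frac{D_x}{D},\qquad \frac{\omega_x}{\omega}=\cot x-\frac{2D_x}{D}.
$$
Because $a=1/2$, the terms containing $D_x$ cancel in the nonlinearity. Thus
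$$
u_x\omega-\tfrac12u\omega_x=\tfrac12u\omega\cot x=\frac{A}{2\delta}\,\frac{\cos x}{D}\,\omega,
\qquad
\omega_t=\Big(\frac{A'}{A}+2\varepsilon'\,\frac{\cos x}{D}\Big)\omega. \tag{5}
$$
These identities extend to all $x$ by continuity. The functions $1$ and $\cos x/D$ are linearly independent, so (3) solves (1) exactly when
$$
A'=-\nu A,\qquad 4\delta\,\varepsilon'=A. \tag{6}
$$
For $A_0=0$, this system gives the zero solution with $\varepsilon$ constant.

**Step 3: integration.** The function
$$
G(\varepsilon)=4\int_\varepsilon^1\sqrt{1-y^2}\,dy=2\arccos\varepsilon-2\varepsilon\delta
$$
is a decreasing diffeomorphism from $(-1,1)$ onto $(0,2\pi)$. Substituting $\arccos\varepsilon=2\arctan v$ and $\delta=2v/(1+v^2)$ gives
$$
G=4\arctan v-\frac{4v(1-v^2)}{(1+v^2)^2}=-\tfrac12\kappa f_0=2\pi-\tfrac12\kappa f_\infty. \tag{7}
$$
The solution of (6) is
$$
A(t)=A_0e^{-\nu t},\qquad G(\varepsilon(t))=G(\varepsilon_0)-\frac{A_0}{\nu}\,(1-e^{-\nu t}). \tag{8}
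$$
It defines a real-analytic solution (3) for as long as the last expression stays in $(0,2\pi)$.

That expression is monotone in $t$. By (7), its limit as $t\to\infty$ is
$$
\ell=-\frac{\kappa(v_0)}{\nu}\Big(w_0+\frac\nu2f_0(v_0)\Big)
=2\pi-\frac{\kappa(v_0)}{\nu}\Big(w_0+\frac\nu2f_\infty(v_0)\Big),
$$
and it does not attain this limit unless it is constant. Hence it reaches $0$ in finite time if and only if $\ell<0$, which is type A. It reaches $2\pi$ in finite time if and only if $\ell>2\pi$, which is type B. Otherwise the solution is global. Since $\kappa(v_0)$ has the sign of $1-v_0$, these are the stated conditions.

**Step 4: the norms.** By (4), Parseval's identity, and the sums $\sum kq^{k-1}=(1-q)^{-2}$ and $\sum k^2q^{k-1}=(1+q)(1-q)^{-3}$,
$$
\|\omega\|_{B_0}=\frac{|A|}{\delta(1-|\varepsilon|)},\qquad \|\omega\|_{L^2}^2=\frac{\pi A^2}{\delta^5}. \tag{9}
$$
At a blowup time $T$ we have $\delta\to0$ and $A\to A_0e^{-\nu T}\neq0$. So both norms tend to infinity. ∎

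## 3. Blowup time, rates and size of the data

The quantitative statements that accompany the theorem in [1] follow from the same formulas.

**Time.** Let $\pm$ be the sign of $A_0$. Since $2\pi-G(\varepsilon)=G(-\varepsilon)$, the criterion is the single inequality
$$
|A_0|>\nu\,G(\pm\varepsilon_0),\qquad\text{and then}\qquad T=-\frac1\nu\log\Big(1-\frac{\nu\,G(\pm\varepsilon_0)}{|A_0|}\Big).
$$
In the case of equality, $|\varepsilon|\to1$ only as $t\to\infty$.

The value $\varepsilon_0=0$, which is singular in the coordinates $(v,w)$, is allowed. Thus the datum $-A_0\sin x$ blows up if and only if $|A_0|>\pi\nu$. For $\nu=0$, replace $(1-e^{-\nu t})/\nu$ by $t$ in (8). The datum $-\sin x$ then blows up at $T=\pi$.

**Rates and profile.** By (6), $(\delta^3)'=-3\varepsilon\delta\varepsilon'\to-\frac34|A(T)|$ as $t\to T$. Together with (9), this gives
$$
\delta^3\sim\tfrac34|A(T)|(T-t),\qquad \|\omega\|_{B_0}\sim\frac{8}{3(T-t)},\qquad \|\omega\|_{L^2}\asymp(T-t)^{-5/6}. \tag{10}
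$$
Let $x_c=0$ for type A and $x_c=\pi$ for type B. At $x=x_c+\delta y$ we have $D\sim\delta^2(1+y^2)/2$. Hence, locally uniformly in $y$,
$$
(T-t)\,\omega(x_c+\delta y,t)\longrightarrow-\frac{16\,y}{3(1+y^2)^2}. \tag{11}
$$
This is the profile of [3, 4], with similarity exponents $\alpha=1/3$ and $\beta=1$.

**Size of the data.** For $0\le\varepsilon\le y\le1$ we have $(1+\varepsilon)(1-y)\le1-y^2\le\delta^2$. Taking square roots and integrating,
$$
\tfrac83\,\delta(1-\varepsilon)\le G(\varepsilon)\le4\delta(1-\varepsilon)\le4\delta^3.
$$
Since $G(\pm\varepsilon_0)\ge G(|\varepsilon_0|)$, the lower bound and (9) show that blowup in this family requires $\|\omega_0\|_{B_0}>8\nu/3$. The upper bound shows that the blowup data with $A_0=2\nu G(\varepsilon_0)$ tend to zero in $L^2$ as $\varepsilon_0\to1$.

## 4. Complete classification for $\sigma=1$

For $a=1/2$ and $\sigma=1$, Theorems 3.8 and 3.9 of [1] give explicit regions of decay and of blowup. The data between those regions are not classified there. We do not rederive those particular regions, but prove a classification of the whole family. The shift $x\mapsto x+\pi$ sends $(A,\varepsilon)$ to $(-A,-\varepsilon)$, so we may assume $A_0>0$.

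**Theorem 2.** *Let $a=1/2$ and $\sigma=1$. The family (3) is invariant under (1). For each $\varepsilon_0\in(-1,1)$ there is $h(\varepsilon_0)\in(0,\infty)$ such that:*

1. *If $0<A_0<\nu h(\varepsilon_0)$, the solution is global and tends to $0$ in $B_0$.*
2. *If $A_0=\nu h(\varepsilon_0)$, it is global and tends in $B_0$ to the steady state*
$$\omega_*=-\frac{2\sqrt2\,\nu\sin x}{(\sqrt2-\cos x)^2}.$$
3. *If $A_0>\nu h(\varepsilon_0)$, it has type A blowup, and (10) and (11) hold.*

*Proof.* We have $\Lambda\omega=u_{xx}$ and $u_x=A(\cos x-\varepsilon)/(\delta D^2)$. Differentiating and using $\cos x-\varepsilon=\delta^2\cos x-\varepsilon D$ gives
$$
\Lambda\omega=\Big(\frac{1-2\varepsilon^2}{\delta}+2\varepsilon\delta\,\frac{\cos x}{D}\Big)\omega.
$$
Put $B=A/(4\nu)$ and $g(\varepsilon)=\varepsilon-\varepsilon^3$. Let a dot denote $d/ds$, where $ds=\nu\,dt/\delta$. By (5), equation (1) becomes
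$$
\dot\varepsilon=B-g(\varepsilon),\qquad \dot B=(2\varepsilon^2-1)B. \tag{12}
$$
The only equilibrium in $S=\{|\varepsilon|<1,\ B>0\}$ is $P=(c,c/2)$, where $c=1/\sqrt2$. It corresponds to $\omega_*$.

In $S$ we have $|\dot B|\le B$, and $\dot\varepsilon>-g(\varepsilon)\ge0$ when $\varepsilon\le0$. So an orbit either stays in $S$ for all $s\geq0$, or reaches $\varepsilon=1$ at finite $s$ with $0<B<\infty$. In the second case the physical time $T$ is finite and $4\delta\varepsilon'\to A(T)>0$, so (10) and (11) follow as before. The crossing of $\varepsilon=1$ is transversal, so the set of blowup data is open.

*Two trapping regions.* In $U=\{c<\varepsilon<1,\ B>c/2\}$, the function $B$ increases and $\dot\varepsilon\ge B-c/2$. Thus every orbit that enters $U$ blows up.

Every point of $L=\{|\varepsilon|<c,\ |B|<c/2\}$ lies in a box $\{|\varepsilon|\le b,\ |B|\le c/2\}$ with $b<c$ and $g(b)>c/2$, because $g'(c)<0$. The vector field points into this box. There $B$ decays exponentially and $\frac{d}{ds}\varepsilon^2\le2|B|-\varepsilon^2$. So an orbit tends to $(0,0)$ if and only if it enters $L$. In particular, the set of decaying data is open.

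*Every other orbit in $S$ tends to $P$.* Take a nonconstant orbit that neither blows up nor decays. It never meets the line $\varepsilon=c$, since it would at once enter $U$ or $L$. It eventually has $\varepsilon>-c$, by the lower bound on $\dot\varepsilon$ above. From then on it stays in one of two sets:

- $\{|\varepsilon|<c,\ B\ge c/2\}$, where $B$ decreases;
- $\{\varepsilon>c,\ B\le c/2\}$, where $B$ increases.

In either case $B$ has a finite positive limit. The limit set of the orbit is connected and invariant, and $B$ is constant on it, so $2\varepsilon^2=1$ there. It is therefore a single equilibrium, namely $P$.

*Each vertical line contains at most one point whose orbit tends to $P$.* At a zero of $\dot\varepsilon$ in $S$ we have $\varepsilon>0$ and $\ddot\varepsilon=(2\varepsilon^2-1)B$. So critical points of $\varepsilon(s)$ below $c$ are strict maxima, and those above $c$ are strict minima. An orbit that stays on one side of $\varepsilon=c$ would move away from that line forever after such a point. Hence $\varepsilon$ is strictly monotone on every nonconstant orbit tending to $P$.

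The Jacobian at $P$ is $\left(\begin{smallmatrix}1/2&1\\1&0\end{smallmatrix}\right)$, so $P$ is a saddle whose stable direction is not vertical. By the stable manifold theorem, exactly two nonconstant orbits tend to $P$, one from each side of $\varepsilon=c$. This proves the claim.

*The threshold.* Fix $\varepsilon_0$. The orbit of $(\varepsilon_0,0)$ enters $L$, so small $B_0>0$ gives decay. If $B_0>9$, then $B>3$ and $\dot\varepsilon>2$ as long as $s\le1$ and the orbit is in $S$. This forces blowup.

The half-line $B_0>0$ is connected, so some point of it lies in neither open set. We have shown that this point is unique; call it $h(\varepsilon_0)/4$. By connectedness again, all smaller $B_0$ give decay and all larger $B_0$ give blowup. In cases 1 and 2, $\delta$ has a positive limit, so $t\to\infty$ as $s\to\infty$. Convergence in the Wiener norm follows from (4). ∎

**Remark.** The variable $p=2B/\delta^2$ used in [1] satisfies $\dot p=p(p\varepsilon-1)$. It equals $\sqrt2$ at $P$ and diverges at blowup, so $0<p(0)\le1$ forces decay. By (9), $\|\omega\|_{L^2}^2\ge4\pi\nu^2p^2$. We recover the contrast with $\sigma=0$ found in [1]: for $\sigma=1$, all data (3) with $\|\omega_0\|_{L^2}\le2\sqrt\pi\,\nu$ decay.

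## 5. Small data for $a=0$

Theorems 2.1 and 2.2 of [1] give global solutions for $a=0$ and data of Wiener norm less than $\nu/4$, by a contraction argument. Rougher small data are treated for $\sigma>0$ in [8]. The following theorem contains both results of [1]. Its proof uses the splitting of Constantin, Lax and Majda [6] and an expansion in the spirit of Sakajo [7].

Let $\mathcal B_0$ be the Banach algebra with norm $\sum_k\sup_{t\ge0}|\hat f(k,t)|$. On the line, replace sums by integrals and normalize the Fourier transform so that products become convolutions.

**Theorem 3.** *Let $a=0$. Consider (1) on the circle with $\sigma\ge0$, or on the line with $\sigma=0$. Let $\omega_0\in B_0$ be real with mean $m_0$, where $m_0=0$ on the line. If $\|\omega_0-m_0\|_{B_0}<2\nu$, then there is a global mild solution in $\mathcal B_0$. On the circle with $\sigma=0$, the constant $2$ cannot be increased.*

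*Proof.* Put $m(t)=m_0$ if $\sigma>0$, and $m(t)=m_0e^{-\nu t}$ if $\sigma=0$. Seek $\omega=m+F+\bar F$, where $F$ has only positive frequencies. Since $H\omega=-i(F-\bar F)$, it suffices to solve
$$
F_t=-(\nu\Lambda^\sigma+im)F-iF^2,\qquad F(0)=\varphi, \tag{13}
$$
where $\varphi$ is the positive-frequency part of $\omega_0$. The function $\rho=|\hat\varphi|$ satisfies $\|\rho\|_1<\nu$.

The propagator $E(t,s)$ of the linear part is a Fourier multiplier of modulus at most $e^{-\nu(t-s)}$ on positive frequencies. Define
$$
F_1=E(t,0)\varphi,\qquad F_n=-i\int_0^tE(t,s)\sum_{j=1}^{n-1}F_j(s)F_{n-j}(s)\,ds.
$$
Let $\theta(t)=(1-e^{-\nu t})/\nu$. For $n\ge2$ we have $\int_0^t(n-1)e^{-\nu s}\theta(s)^{n-2}\,ds=\theta(t)^{n-1}$. Induction therefore gives
$$
|\hat F_n(k,t)|\le e^{-\nu t}\,\theta(t)^{n-1}\rho^{*n}(k),
$$
where $\rho^{*n}$ is the $n$-fold convolution. Thus $\|F_n\|_{\mathcal B_0}\le\nu(\|\rho\|_1/\nu)^n$, and $F=\sum F_n$ converges absolutely in $\mathcal B_0$. Summing the recursion shows that $F$ satisfies (13) frequency by frequency. Hence $\omega$ is a mild solution.

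For sharpness, take $\sigma=0$ and $\omega_0=-C\sin x$, so that $\varphi=\frac{iC}{2}e^{ix}$. Then (13) is an ODE at each $x$, with solution
$$
F=\frac{e^{-\nu t}\varphi}{1-\frac C2\theta(t)e^{ix}}.
$$
This blows up in finite time whenever $C=\|\omega_0\|_{B_0}>2\nu$. ∎
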